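\documentclass[12pt]{article}

\usepackage{times}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mal}{\mathsf{Mal}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\NU}{\mathsf{NU}}
\newcommand{\Cub}{\mathsf{Cube}}
\newcommand{\Edg}{\mathsf{Edge}}
\newcommand{\Lp}{\mathsf{Loop}}
\newcommand{\lex}{\mathsf{lex}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Set}{\mathbf{Set}}

\title{\bf WHEN A MATRIX CONDITION\\ IMPLIES A SIMPLE ONE}
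\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\small
{\bf R\'esum\'e.} Hoefnagel et Jacqmin ont montr\'e qu'une implication entre conditions matricielles, vraie pour les vari\'et\'es, le reste pour les cat\'egories r\'eguli\`eres lorsque sa conclusion est une condition cubique. Nous le d\'emontrons pour toute conclusion donn\'ee par une matrice simple, ainsi que pour une conclusion quelconque lorsque l'hypoth\`ese entra\^ine la propri\'et\'e de Mal'tsev. Un contre-exemple montre que l'\'enonc\'e sans restriction est faux.

{\bf Abstract.} Hoefnagel and Jacqmin showed that an implication between matrix conditions which holds for varieties also holds for regular categories, provided its conclusion is a cube condition. We prove this for every conclusion given by a simple matrix, and for an arbitrary conclusion when the hypothesis entails the Mal'tsev property. A counterexample shows that the unrestricted statement is false.
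\end{quote}

\section*{Introduction}

A \emph{simple extended matrix} of variables
\begin{equation}\label{equ simple}
\left[ \begin{array}{ccc|c}
x_{11} & \cdots & x_{1m} & y_{1}\\
\vdots &  & \vdots & \vdots\\
x_{n1} & \cdots & x_{nm} & y_{n}\end{array} \right]
\end{equation}
can be read in two ways. Its rows ask a variety to have a term $p$ satisfying $p(x_{i1},\dots,x_{im})=y_i$ for all~$i$. Its columns ask each $n$-ary relation which contains the left columns to contain the right one. The two readings agree for varieties, and the second makes sense in any finitely complete category~\cite{Jan1}. Mal'tsev, majority and arithmetical categories arise in this way. General \emph{extended matrices}~\cite{Jan5} may have several right columns and existentially quantified variables, and they define conditions on regular categories. We write $M\Rightarrow_{\lex}N$, $M\Rightarrow_{\reg}N$ or $M\Rightarrow_{\alg}N$ when the condition given by $M$ implies the one given by $N$ for finitely complete categories, regular categories or varieties, respectively.

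The relation $\Rightarrow_{\lex}$ is decidable and strictly stronger than $\Rightarrow_{\alg}$~\cite{HJJ}; the difference is explained in~\cite{HJpartial} by means of partial algebras. Less is known about~$\Rightarrow_{\reg}$. Hoefnagel and Jacqmin~\cite{HJ} proved that
$$M\Rightarrow_{\reg}\Cub_n \quad\text{if and only if}\quad M\Rightarrow_{\alg}\Cub_n$$
for each extended matrix~$M$, where $\Cub_n$ describes $n$-cube terms and $\Cub_2$ describes the Mal'tsev property. For simple~$M$, they showed that $M\Rightarrow_{\lex}\Cub_n$ is a third equivalent statement. They present these facts as special features of the cube matrices. In~\cite{HJatom}, they proved that regular arithmetical categories satisfy all non-trivial simple matrix conditions.

We show that, in the regular context, the cube matrices can be replaced by arbitrary simple ones. Our main result, Theorem~\ref{theorem main}, states that
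$$M\Rightarrow_{\reg}N \quad\text{if and only if}\quad M\Rightarrow_{\alg}N$$
\emph{for every extended matrix $M$ and every simple extended matrix~$N$}. It also splits such an implication in two: $M$ must imply a cube condition determined by~$N$, and $M$ must imply $N$ for Mal'tsev varieties. When $M$ implies the Mal'tsev property, the equivalence holds for every extended matrix~$N$ (Theorem~\ref{theorem Maltsev}). The axiom of universes, assumed in~\cite{HJ} for the regular context, is not needed.

Two further theorems mark the limits of these results. If a simple matrix $M$ is not vacuous and does not imply the Mal'tsev property, then one of its consequences for varieties fails for regular categories (Theorem~\ref{theorem sharp reg}). Hence $\Rightarrow_{\reg}$ and $\Rightarrow_{\alg}$ are different relations, and the simplicity of $N$ cannot be omitted above. Moreover, the finitely complete part of~\cite{HJ} extends to no non-degenerate conclusion other than the cube conditions (Theorem~\ref{theorem sharp lex}).

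The difficulty is that a regular category only provides operations defined on finite sets. These are an elementwise form of the approximate operations of~\cite{BJ} and of the partial terms of~\cite{Jacqmin}. Operations chosen on different finite sets need not agree, so a computation with nested terms cannot be copied from a variety. In the Mal'tsev case we obtain total operations from a saturated model. The general case is reduced to that one by moving a counterexample along unary polynomials until a Mal'tsev operation can be adjoined. This step uses the calculus of edge terms from~\cite{BIMMVW,KS}, and it is reminiscent of the passage to minimal sets in~\cite{HM}.

Section~\ref{section preliminaries} fixes the notation and states the results we quote. Section~\ref{section main} introduces local operations, treats the Mal'tsev case and then the case of a simple conclusion, and ends with the two optimality theorems.

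\section{Preliminaries}\label{section preliminaries}

Categories are locally small, and varieties are one-sorted and finitary. A functor between regular categories is \emph{regular} if it preserves finite limits and regular epimorphisms. We use Barr's theorem~\cite{Barr} in the following form: the regular functors from a small regular category to $\Set$ jointly reflect isomorphisms. We write $[n]$ for $\{1,\dots,n\}$.

\subsection*{Matrix conditions}

An \emph{extended matrix} $M$ has $n\geqslant 1$ rows, $m\geqslant 0$ left columns with entries $x_{ij}\in\{x_1,\dots,x_l\}$, and $m'\geqslant 0$ right columns with entries $y_{ij}\in\{x_1,\dots,x_k\}$, where $k\geqslant l\geqslant 0$. It is \emph{simple} if $m'=1$ and $k=l$.

Let $R\rightarrowtail A^n$ be a relation in a regular category. The left columns define a morphism $A^l\to(A^n)^m$, along which $R^m$ pulls back to a subobject $L$ of~$A^l$. The right columns similarly give a subobject $Q$ of~$A^k$, which maps to $A^l$ by projection on the first $l$ factors. The relation $R$ is \emph{$M$-closed} if $L\times_{A^l}Q\to L$ is a regular epimorphism. In $\Set$, this says that each interpretation of $x_1,\dots,x_l$ placing the left columns in $R$ extends to an interpretation of $x_1,\dots,x_k$ placing the right columns in~$R$. Regular functors preserve $M$-closed relations. For simple $M$ the condition reads $L\leqslant Q$ and only requires finite limits. A category \emph{has $M$-closed relations} if all its relations $R\rightarrowtail A^n$ are $M$-closed.

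The \emph{symbols} of $M$ are $m$-ary operation symbols $p_1,\dots,p_{m'}$ and $l$-ary operation symbols $q_1,\dots,q_{k-l}$. The \emph{identities} of $M$ are, for $i\in[n]$ and $j\in[m']$,
$$p_j(x_{i1},\dots,x_{im})=\begin{cases}x_a&\text{if }y_{ij}=x_a\text{ with }a\leqslant l,\\ q_{a-l}(x_1,\dots,x_l)&\text{if }y_{ij}=x_a\text{ with }a>l.\end{cases}$$

\begin{theorem}[\cite{Jan1,Jan5}]\label{theorem terms}
A variety has $M$-closed relations if and only if it has terms satisfying the identities of~$M$.
\end{theorem}

Throughout, $\MM$ is a finite set of extended matrices, with pairwise disjoint sets of symbols. The variety presented by their symbols and identities is denoted by~$\VV_\MM$. We write $\MM\Rightarrow_{\reg}N$ if every regular category with $M$-closed relations for all $M\in\MM$ has $N$-closed relations. We use $\Rightarrow_{\alg}$ and, for simple matrices, $\Rightarrow_{\lex}$ in the same way.

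\subsection*{Examples}

\begin{example}
The simple matrix $\Mal$ has the identities $p(x_1,x_2,x_2)=x_1$ and $p(x_1,x_1,x_2)=x_2$. It defines Mal'tsev categories.
\end{example}

\begin{example}
A \emph{complex} on $[n]$ is a set $\Delta$ of non-empty subsets of $[n]$ which contains the singletons and is closed under taking non-empty subsets. Let $M_\Delta$ be the following simple matrix with $n$ rows. Its right column consists of~$x_1$'s. For each $U\in\Delta$, it has a left column with $x_2$ in the rows belonging to $U$ and $x_1$ in the others.
\begin{itemize}
\item For $n\geqslant 2$, the complex of all non-empty subsets gives $\Cub_n$.
\item For $n\geqslant 2$, the complex $\{\{1,2\},\{1\},\dots,\{n\}\}$ gives $\Edg_n$.
\item For $n\geqslant 3$, the complex of singletons gives $\NU_n$. We put $\Maj=\NU_3$.
\end{itemize}
These describe cube terms, edge terms~\cite{BIMMVW} and near unanimity terms. The matrices $\Cub_2$ and $\Mal$ define the same finitely complete categories.
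\end{example}

\begin{example}
For $s\geqslant 2$, let $\Lp_s$ have two rows, the left columns $(x_a,x_b)$ for all distinct $a,b\in[s]$, and the single right column $(x_{s+1},x_{s+1})$. Here $l=s$ and $k=s+1$, so this matrix is not simple. It describes the loop condition of the $s$-clique~\cite{Olsak}.
\end{example}

\subsection*{Known results on simple matrices}

A simple matrix is \emph{trivial} if all finitely complete categories satisfying its condition are preorders. It is \emph{anti-trivial} if its right column is one of its left columns, in which case its condition always holds. For a matrix as in~(\ref{equ simple}), write $j\sim_i j'$ when $x_{ij}=x_{ij'}$. We say that some rows have a \emph{common column} if there is a $j\in[m]$ with $x_{ij}=y_i$ for each of these rows~$i$.

\begin{theorem}[\cite{HJJ}]\label{theorem HJJ}
Let $N$ be a simple matrix as in~(\ref{equ simple}).
\begin{enumerate}[label=(\roman*)]
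\item\label{HJJ trivial} $N$ is non-trivial if and only if, for all $i,i'\in[n]$, there are $j,j'\in[m]$ with $x_{ij}=y_i$ and $x_{i'j'}=y_{i'}$ which are related by the join of $\sim_i$ and~$\sim_{i'}$.
\item\label{HJJ algorithm} Let $\MM$ consist of non-trivial simple matrices. Then $\MM\Rightarrow_{\lex}N$ if and only if the right column of $N$ can be obtained from its left columns by iterating the following rule. Take $n$ rows of one matrix of~$\MM$, repetitions being allowed, and substitute variables of $N$ for the variables, independently in each row. If the resulting left columns have all been obtained, add the resulting right column.
\item\label{HJJ conjunction} On finitely complete categories, a finite conjunction of simple matrix conditions is a simple matrix condition.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{HJ}]\label{theorem HJ}
For a simple matrix $M$ and $c\geqslant 2$, each of $M\Rightarrow_{\lex}\Cub_c$ and $M\Rightarrow_{\alg}\Cub_c$ holds if and only if $M$ has $c$ rows, not necessarily distinct, without a common column.
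\end{theorem}

If $N$ is simple and not anti-trivial, we denote by $c(N)$ the least $c\geqslant 2$ such that $N$ has $c$ rows, not necessarily distinct, without a common column. The theorem gives $N\Rightarrow_{\lex}\Cub_{c(N)}$, as well as $\Cub_c\Rightarrow_{\lex}\Cub_{c'}$ for $c\leqslant c'$.

\section{Main results}\label{section main}

\subsection*{Local operations}

Let $R\subseteq A^n$ be a relation on a set and let $D\subseteq A$. Operations are applied to tuples coordinatewise. A function $\sigma\colon D^r\to A$ \emph{preserves} $R$ if $\sigma(\rho^1,\dots,\rho^r)\in R$ for all $\rho^1,\dots,\rho^r\in R\cap D^n$. A \emph{local $M$-structure} on $D$ assigns to each $r$-ary symbol of $M$ a function $D^r\to A$ preserving~$R$, in such a way that the identities of $M$ hold for all values of the variables in~$D$. This makes sense because these identities contain no nested symbols. We say that $R$ \emph{locally admits} $M$ if every finite $D\subseteq A$ carries a local $M$-structure, and that it locally admits $\MM$ if this holds for each $M\in\MM$.

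The arity of $R$ need not be the number of rows of~$M$. The property is invariant under permutations of the coordinates. It passes to the projection of $R$ on a set of coordinates: enlarge $D$ so that each tuple of the projection with entries in the original set lifts to a tuple of $R$ with entries in the enlarged one.

\begin{proposition}\label{proposition local}
Let $\CC$ be a regular category which does not have $N$-closed relations. Then there is a relation on a set which is not $N$-closed and which locally admits every $M$ such that $\CC$ has $M$-closed relations.
\end{proposition}

\begin{proof}
Let $T\rightarrowtail X^n$ be a relation which is not $N$-closed. Replacing $\CC$ by a small full subcategory containing $X$ and $T$ and closed under finite limits and images, we may suppose that $\CC$ is small. The image of the morphism $L\times_{X^l}Q\to L$ associated with $N$ and $T$ is a proper subobject. By Barr's theorem it remains proper under some regular functor $F\colon\CC\to\Set$. Thus $R=FT$ is a relation on $A=FX$ which is not $N$-closed.

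Suppose that $\CC$ has $M$-closed relations, where $M$ has $n'$ rows and parameters $m,m',l,k$, and let $D\subseteq A$ be finite. Each $r$-tuple of elements of $R\cap D^n$ can be read as an $n$-tuple of elements of~$D^r$, and so defines a morphism $X^{D^r}\to X^n$. Let $X_r$ be the intersection of the pullbacks of $T$ along these finitely many morphisms. Then $H_r=FX_r$ is the set of functions $D^r\to A$ preserving~$R$.

The left part of the $i$-th row of $M$ defines a function $D^l\to D^m$, hence a morphism $X^{D^m}\to X^{D^l}$. It restricts to $X_m\to X_l$, since each condition defining $X_l$ pulls back to one of the conditions defining~$X_m$. The image of the induced morphism $X_m\to X_l^{n'}$ is $M$-closed. Hence so is the image of the function
$$H_m\to H_l^{n'},\qquad p\mapsto\bigl(p(x_{i1},\dots,x_{im})\bigr)_{i\in[n']}.$$
Interpret $x_1,\dots,x_l$ as the projections in~$H_l$. The $j$-th left column is then the image of the $j$-th projection in~$H_m$. We therefore get values $q_1,\dots,q_{k-l}\in H_l$ of the remaining variables for which the right columns are the images of some $p_1,\dots,p_{m'}\in H_m$. These form a local $M$-structure on~$D$.
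\end{proof}

The theorem of~\cite{HJ} on regular categories now follows by the two-element argument of that paper.

\begin{corollary}[\cite{HJ}]\label{corollary cube}
If $\MM\Rightarrow_{\alg}\Cub_n$, then $\MM\Rightarrow_{\reg}\Cub_n$.
\end{corollary}

\begin{proof}
Otherwise there are a relation $R\subseteq A^n$ locally admitting $\MM$ and a two-element set $D=\{a,b\}$ with $R\cap D^n=D^n\setminus\{(a,\dots,a)\}$. Compose local structures on $D$ with the retraction $A\to D$ which sends all elements other than $a$ to~$b$. This makes $D$ an algebra of $\VV_\MM$ on which $R\cap D^n$ is a homomorphic relation. That relation is not $\Cub_n$-closed.
\end{proof}

\subsection*{Results for Mal'tsev categories}

The next proof shows that a saturated structure with local Mal'tsev operations is atomic compact. It adapts the classical proof that sufficiently saturated modules are pure-injective (see~\cite{Prest}).

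\begin{proposition}\label{proposition total}
Let $N$ be an extended matrix with $\MM\cup\{\Mal\}\Rightarrow_{\alg}N$. A relation $R\subseteq A^n$, where $n$ is the number of rows of~$N$, is $N$-closed as soon as it locally admits $\MM$ and~$\Mal$.
\end{proposition}

\begin{proof}
It is enough to make $A$ an algebra of $\VV_{\MM\cup\{\Mal\}}$ on which $R$ is homomorphic. If $A$ is finite, take $D=A$. In general, $N$-closedness is a first-order property of $(A,R)$. So is, for each~$s$, the existence of local structures on all subsets with at most $s$ elements. Since every structure has an $\aleph_1$-saturated elementary extension~\cite{CK}, we may assume that $(A,R)$ is $\aleph_1$-saturated. Then every countable family of subsets of $A$ definable with parameters which has the finite intersection property has a common element.

Let $\varphi(x,\bar z)$ be a primitive positive formula, that is, an existentially quantified conjunction of atomic formulas. We claim that the sets $\varphi(A,\bar c)$ and $\varphi(A,\bar c')$ defined by two tuples of parameters are equal or disjoint. Suppose that $\varphi(a,\bar c)$, $\varphi(a,\bar c')$ and $\varphi(b,\bar c)$ hold. Choose a local Mal'tsev operation $p$ on a finite set containing these elements and witnesses for the quantifiers. Applying $p$ gives $\varphi(p(b,a,a),p(\bar c,\bar c,\bar c'))$, which is $\varphi(b,\bar c')$. The claim follows by symmetry.

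Introduce an unknown $\sigma(\bar a)$ for each $r$-ary symbol $\sigma$ of $\MM\cup\{\Mal\}$ and each $\bar a\in A^r$. The identities and the preservation of $R$ form a system of atomic formulas in these unknowns, with parameters in~$A$. By hypothesis, each finite subsystem has a solution in~$A$. By Zorn's lemma, the system is contained in a maximal system $\Phi$ of such formulas with this property.

Fix an unknown~$z$. For finite $\Psi\subseteq\Phi$, let $Z_\Psi$ be the set of values taken by $z$ in solutions of~$\Psi$. These sets are non-empty and satisfy $Z_{\Psi\cup\Psi'}\subseteq Z_\Psi\cap Z_{\Psi'}$. Each has the form $\varphi(A,\bar c)$ with $\varphi$ primitive positive, and by the claim two of them with the same $\varphi$ coincide. There are thus only countably many, so they have a common element~$a$. By maximality, the formula $z=a$ belongs to~$\Phi$. Hence $\Phi$ prescribes a value for every unknown. Since each formula involves finitely many unknowns, these values solve~$\Phi$.
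\end{proof}

\begin{theorem}\label{theorem Maltsev}
Let $\MM$ be a finite set of extended matrices with $\MM\Rightarrow_{\alg}\Mal$. For any extended matrix~$N$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\MM\Rightarrow_{\reg}N$
\item $\MM\Rightarrow_{\alg}N$
\end{enumerate}
\end{theorem}

\begin{proof}
Varieties are regular, so (a) implies~(b). Corollary~\ref{corollary cube} with $n=2$ gives $\MM\Rightarrow_{\reg}\Mal$. If (a) fails, Proposition~\ref{proposition local} therefore provides a relation which locally admits $\MM$ and $\Mal$ and is not $N$-closed. By Proposition~\ref{proposition total}, (b) fails too.
\end{proof}

\subsection*{From cube conditions to edge conditions}

For $y\in A^n$, let $y[i:u]$ be the tuple obtained by replacing the $i$-th entry of $y$ by~$u$. Given $R\subseteq A^n$, put
$$R^+=\{y\in A^n\mid\text{for each $i\in[n]$ there is a $u\in A$ with }y[i:u]\in R\}.$$
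A pair $(u,v)$ is an \emph{$i$-fork} of $R$ if $z[i:u]\in R$ and $z[i:v]\in R$ for some $z\in A^n$. For $a,b\in A^n$ and $U\subseteq[n]$, let $a[U:b]$ be the tuple which agrees with $b$ on $U$ and with $a$ elsewhere.

\begin{lemma}\label{lemma fork}
Let $\Delta$ be a complex on~$[n]$, let $R\subseteq A^n$ locally admit~$M_\Delta$, and let $a,b\in A^n$ and $i\in[n]$. Suppose that $(a_i,b_i)$ is an $i$-fork, and that $a[U:b]\in R$ for $U=\{i\}$ and for all $U\in\Delta$ with $i\notin U$. Then $a\in R$.
\end{lemma}

\begin{proof}
Let $z$ witness the fork. Let $t$ be a local $M_\Delta$-operation on the set of entries of $a$, $b$ and~$z$; its arguments are indexed by~$\Delta$. Let $w$ be its value on the family equal to $b_i$ at $\{i\}$ and to $a_i$ elsewhere, and put $b'=b[i:w]$. We show that $a[V:b']\in R$ for each $V\in\Delta$. If $i\notin V$, this is assumed.

If $V=\{i\}$, apply $t$ to the tuples of $R$ given by $a[\{i\}:b]$ at the index $\{i\}$ and by $a[U\setminus\{i\}:b]$ at each other index~$U$. The $i$-th entry of the result is~$w$. For $j\neq i$, its $j$-th entry is $a_j$ by the identity of the $j$-th row.

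If $i\in V\neq\{i\}$, apply $t$ to the family of tuples of $R$ whose member at $U$ is
$$\begin{cases}z[i:b_i]&\text{if }U=\{i\},\\ z[i:a_i]&\text{if }i\in U\neq\{i\},\\ a[V\setminus\{i\}:b]&\text{if }i\notin U.\end{cases}$$
The $i$-th entry of the result is again~$w$. By the identity of the $i$-th row, the other entries are those of $a[V\setminus\{i\}:b]$.

Finally, a local $M_\Delta$-operation on the set of entries of $a$ and $b'$ sends the family $(a[V:b'])_{V\in\Delta}$ to~$a$.
\end{proof}

For varieties, the following two consequences go back to~\cite{BIMMVW} and~\cite{KS}, respectively.

\begin{proposition}\label{proposition edge}
For each $n\geqslant 2$, one has $\Cub_n\Rightarrow_{\reg}\Edg_n$.
\end{proposition}

\begin{proof}
For a complex $\Delta$ and distinct $i,j\in[n]$, consider the complex
$$\Delta'=\{U\in\Delta\mid i\notin U\}\cup\{\{i\},\{i,j\}\}.$$
The columns indexed by $\{j\}$ and $\{i,j\}$ witness an $i$-fork. So, by Lemma~\ref{lemma fork}, an $n$-ary relation which locally admits $M_\Delta$ is $M_{\Delta'}$-closed. Proposition~\ref{proposition local} gives $M_\Delta\Rightarrow_{\reg}M_{\Delta'}$. Start from the complex of $\Cub_n$ and perform this step for $(i,j)=(2,1),\dots,(n,1)$. What remains are the singletons and the sets $\{1,i\}$. A last step with $(i,j)=(1,2)$ gives the complex of~$\Edg_n$.
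\end{proof}

\begin{corollary}\label{corollary fork}
Let $R\subseteq A^n$ locally admit $\Edg_n$ and let $y\in R^+$. If $y[i:u]\in R$ and $(y_i,u)$ is an $i$-fork, then $y\in R$.
\end{corollary}

\begin{proof}
After permuting the coordinates, we may assume that $i=1$. Apply Lemma~\ref{lemma fork} with $a=y$, with $b_1=u$, and with $b_j$ chosen so that $y[j:b_j]\in R$ for $j\geqslant 2$.
\end{proof}

\subsection*{Adjoining a Mal'tsev operation}

In this subsection, $n\geqslant 2$ and $R\subseteq A^n$ is a relation which locally admits~$\Edg_n$. Two tuples are \emph{adjacent} if they agree in at least one coordinate. A set of tuples is \emph{connected} if any two of its members are joined, within the set, by a chain of adjacent tuples. For $P\subseteq A^n$, let $P_i$ be the set of $i$-th entries of members of~$P$. An \emph{obstruction} is a pair $(P,y)$ such that
\begin{itemize}
\item $P$ is a finite connected subset of~$R$;
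\item $y\in R^+\setminus R$, and $y_i\in P_i$ for each $i\in[n]$.
\end{itemize}

\begin{lemma}\label{lemma move}
Let $(P,y)$ be an obstruction. Each finite subset of $A$ is contained in a finite set $D\supseteq P_1\cup\dots\cup P_n$ carrying a function $p\colon D^3\to A$ which preserves $R$ and satisfies
\begin{enumerate}[label=(\roman*)]
\item $p(a,b,b)=a$ for all $a,b\in D$;
\item $p(\rho,\rho,y)\in R^+\setminus R$ for all $\rho\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose tuples $w^i=y[i:u_i]\in R$ for $i\in[n]$. Let $D$ be a finite set containing the given one, the sets $P_i$ and the elements~$u_i$. Let $e\colon D^{n+1}\to A$ be a local edge operation. Thus
$$e(b,b,a,a,\dots,a)=a=e(b,a,b,a,\dots,a),$$
and $e$ takes the value $a$ when all its arguments are $a$ except for one in a position~$\geqslant 4$. Put
$$p(a,b,c)=e(b,c,a,\dots,a),\qquad d(a,c)=p(a,a,c)=e(a,c,a,\dots,a).$$
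These functions preserve~$R$, condition (i) holds, and $d(a,a)=a$. For $\rho\in R\cap D^n$, the tuple $d(\rho,w^i)$ lies in $R$ and agrees with $d(\rho,y)$ outside the $i$-th coordinate. Hence $d(\rho,y)\in R^+$.

Suppose that $\rho,\rho'\in R\cap D^n$ satisfy $\rho_i=\rho'_i$ and that $d(\rho,y)\in R$. The tuples $d(\rho,y)$ and $d(\rho,w^i)$ show that $(d(\rho'_i,y_i),d(\rho'_i,u_i))$ is an $i$-fork. Since $d(\rho',w^i)\in R$, Corollary~\ref{corollary fork} gives $d(\rho',y)\in R$.

Assume now that $d(\rho,y)\in R$ for some $\rho\in P$. The set $P\cup\{w^1\}$ is connected, because the second entry of $w^1$ is $y_2\in P_2$. By the previous paragraph, $R$ contains
$$d(w^1,y)=y[1:v],\qquad\text{where }v=d(u_1,y_1).$$
It also contains the two tuples
\begin{align*}
d(w^1,w^2)&=(v,\,d(y_2,u_2),\,y_3,\dots,y_n),\\
e(w^1,w^2,w^1,w^3,\dots,w^n)&=(y_1,\,d(y_2,u_2),\,y_3,\dots,y_n).
\end{align*}
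So $(y_1,v)$ is a $1$-fork, and Corollary~\ref{corollary fork} gives $y\in R$, a contradiction.
\end{proof}

Fix an obstruction $(P,y)$. An \emph{$r$-ary map on~$P$} is a family $q=(q_i\colon P_i^r\to A)_{i\in[n]}$ such that, for all $\rho^1,\dots,\rho^r\in P$, the tuple
$$q(\rho^1,\dots,\rho^r)=\bigl(q_i(\rho^1_i,\dots,\rho^r_i)\bigr)_{i\in[n]}$$
belongs to~$R$. Changing one argument at a time, one sees that the image $q(P^r)$ is connected. Each $s\in R$ gives a constant map of any arity, also denoted by~$s$, whose $i$-th component has the value~$s_i$. A unary map $h$ gives ternary maps $h\pi_1,h\pi_2,h\pi_3$ by composition with the projections. If $p\colon D^3\to A$ preserves $R$ and $q,q',q''$ are $r$-ary maps with values in~$D$, then $p(q,q',q'')$ is an $r$-ary map.

We call a unary map $h$ \emph{good} if $h(y)=(h_i(y_i))_{i\in[n]}$ lies in $R^+\setminus R$. In that case $(h(P),h(y))$ is an obstruction. If $p$ is given by Lemma~\ref{lemma move} for this obstruction, then $p(s,s,h)$ is good for every $s\in h(P)$. We shall say that such a $p$ is \emph{adapted} to~$h$. Its domain can be taken to contain any prescribed finite set.

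\begin{proposition}\label{proposition adjoin}
For each obstruction $(P,y)$, there are a good unary map $h$ and a ternary map $q$ on $P$ such that
$$q_i(a,b,b)=h_i(a)=q_i(b,b,a)$$
for all $i\in[n]$ and $a,b\in P_i$.
\end{proposition}

\begin{proof}
A \emph{slot} is an index $i$ together with a triple of the form $(a,b,b)$ or $(b,b,a)$ in~$P_i^3$. A pair $(h,q)$ is \emph{correct} at this slot if $q_i$ sends the triple to $h_i(a)$. We omit the index of a component when it is determined by the slot. If $h$ is the family of inclusions, then $h$ is good and $(h,h\pi_1)$ is correct at all slots $(a,b,b)$.

Suppose that $h$ is good and that $(h,q)$ is correct on a set $\Omega$ of slots which contains all slots $(a,b,b)$. Let $\omega=(b_0,b_0,a_0)$ be another slot, of index~$i_0$. We construct a pair, with good first member, which is correct on $\Omega\cup\{\omega\}$. This suffices, as there are finitely many slots. In each step below, the domain of the adapted operation is chosen to contain the values of all the maps constructed before it.

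\emph{Step 1.} Choose $\rho\in P$ with $\rho_{i_0}=b_0$ and put $r=h(\rho)$. With $p$ adapted to~$h$, define
\begin{align*}
h^1&=p(r,r,h), & f&=p(h\pi_2,h\pi_1,q),\\
q^1&=p(r,r,q), & g&=p(h\pi_2,h\pi_2,h\pi_3).
\end{align*}
Then $h^1$ is good and $(h^1,q^1)$ is correct on~$\Omega$. At a slot $(a,b,b)$, both $f$ and $g$ take the value $h(b)$. At a slot $(b,b,a)$ of~$\Omega$, both take the value $p(h(b),h(b),h(a))$. Writing $v=h^1_{i_0}(a_0)$ and using $r_{i_0}=h_{i_0}(b_0)$, we have
\begin{equation}\label{equ step one}
f=g\text{ on }\Omega,\qquad f(\omega)=q^1(\omega),\qquad g(\omega)=v.
\end{equation}

\emph{Step 2.} Choose $\tau\in P$ with $\tau_{i_0}=a_0$ and put $s=h^1(\tau)$, so that $s_{i_0}=v$. With $p'$ adapted to~$h^1$, define
$$h^2=p'(s,s,h^1),\qquad q^2=p'(s,s,q^1),\qquad f'=p'(s,g,f).$$
Then $h^2$ is good, $h^2(\tau)=s$, and $(h^2,q^2)$ is correct on~$\Omega$. By~(\ref{equ step one}),
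\begin{equation}\label{equ step two}
f'=s\text{ on }\Omega,\qquad f'(\omega)=p'(v,v,q^1(\omega))=q^2(\omega).
\end{equation}

\emph{Step 3.} With $p''$ adapted to~$h^2$, define
$$h^3=p''(s,s,h^2),\qquad q^3=p''(s,f',q^2).$$
Since $s\in h^2(P)$, the map $h^3$ is good. By~(\ref{equ step two}), $q^3$ agrees with $p''(s,s,q^2)$ on~$\Omega$, so $(h^3,q^3)$ is correct on~$\Omega$. It is also correct at~$\omega$, because
$$q^3(\omega)=p''(v,q^2(\omega),q^2(\omega))=v=p''(v,v,v)=h^3_{i_0}(a_0).$$
Note that no agreement between $p$, $p'$ and $p''$ has been used.
\end{proof}

\subsection*{Results for simple conclusions}

We can now prove the main theorem.

\begin{theorem}\label{theorem main}
Let $\MM$ be a finite set of extended matrices and let $N$ be a simple extended matrix. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\MM\Rightarrow_{\reg}N$
\item $\MM\Rightarrow_{\alg}N$
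\end{enumerate}
If $N$ is not anti-trivial, they are also equivalent to:
\begin{enumerate}[label=(\alph*),start=3]
\item $\MM\Rightarrow_{\alg}\Cub_{c(N)}$ and $\MM\cup\{\Mal\}\Rightarrow_{\alg}N$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $N$ is anti-trivial, both (a) and (b) hold, so suppose it is not. Clearly (a) implies~(b), and (b) implies (c) by Theorem~\ref{theorem HJ}. Assume that (c) holds and (a) fails, and display $N$ as in~(\ref{equ simple}).

By Corollary~\ref{corollary cube} and Proposition~\ref{proposition edge}, we have $\MM\Rightarrow_{\reg}\Edg_c$ for all $c\geqslant c(N)$. Proposition~\ref{proposition local} thus gives a relation $T\subseteq A^n$ which is not $N$-closed and which locally admits $\MM$ and all these~$\Edg_c$. We shall construct a relation which is not $N$-closed and which locally admits $\MM$ and~$\Mal$. This will contradict Proposition~\ref{proposition total}.

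If $A$ has at most one element, $T$ itself is such a relation. Otherwise, composing local structures on a two-element subset with a retraction gives a two-element algebra of~$\VV_\MM$. It can be equipped with a Mal'tsev operation, so $\VV_{\MM\cup\{\Mal\}}$ is not a preorder. By~(c), the matrix $N$ is then non-trivial.

\emph{A first obstruction.} Let $f$ be an interpretation of the variables in $A$ which places the left columns of $N$ in~$T$, but not the right column. Let $I\subseteq[n]$ be minimal such that $y^{(0)}=(f(y_i))_{i\in I}$ does not belong to the projection $R\subseteq A^I$ of~$T$. The rows in $I$ have no common column. By Theorem~\ref{theorem HJJ}\ref{HJJ trivial}, every single row has one. Hence $|I|\geqslant 2$, and so $|I|\geqslant c(N)$. Thus $R$ locally admits $\Edg_{|I|}$ and~$\MM$, and the previous subsection applies to it. Minimality of $I$ gives $y^{(0)}\in R^+\setminus R$.

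By Theorem~\ref{theorem HJJ}\ref{HJJ trivial} again, the indices $j$ such that $x_{ij}=y_i$ for some $i\in I$ all lie in one class $J$ of the join of the relations $\sim_i$, $i\in I$. Put
$$P^{(0)}=\{(f(x_{ij}))_{i\in I}\mid j\in J\}.$$
Then $(P^{(0)},y^{(0)})$ is an obstruction for~$R$.

\emph{A sequence of obstructions.} Among the symbols of~$\MM$, define the \emph{anchored} ones inductively: a symbol is anchored if it occurs on one side of an identity whose other side is a variable or contains an anchored symbol. Giving the same value to all variables shows that anchored symbols satisfy $\sigma(a,\dots,a)=a$ in each local structure. Every identity either involves anchored symbols only, or has a non-anchored symbol on each side.

We construct obstructions $(P^{(t)},y^{(t)})$ for $t\geqslant 0$, with unary maps $h^{(t)}$ on $P^{(t)}$ sending $P^{(t)}$ into $P^{(t+1)}$ and $y^{(t)}$ to~$y^{(t+1)}$.
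\begin{itemize}
\item For even~$t$, choose local structures for $\MM$ on the set of entries of~$P^{(t)}$. Let $P^{(t+1)}$ be the union of $P^{(t)}$ and the sets $\sigma(P^{(t)},\dots,P^{(t)})$ for anchored~$\sigma$. Each of these sets is connected and contains~$P^{(t)}$, so their union is connected. Let $h^{(t)}$ be the inclusion and $y^{(t+1)}=y^{(t)}$.
\item For odd~$t$, take $h$ and $q$ from Proposition~\ref{proposition adjoin}. Put $h^{(t)}=h$, $y^{(t+1)}=h(y^{(t)})$ and $P^{(t+1)}=q(P^{(t)},P^{(t)},P^{(t)})$. This set is connected and contains $h(P^{(t)})$.
\end{itemize}

\emph{The colimit.} For $i\in I$, let $E_i$ be the colimit of the sequence of sets $P^{(0)}_i\to P^{(1)}_i\to\cdots$, and put $E=\prod_{i\in I}E_i$. Let $S\subseteq E$ be the union of the images of the sets~$P^{(t)}$, and let $y^\infty\in E$ be the common image of the tuples~$y^{(t)}$. We have $y^\infty\notin S$, since otherwise $y^{(t)}\in P^{(t)}\subseteq R$ for large~$t$. Consider the $n$-ary relation
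$$T'=\{(e^1,\dots,e^n)\in E^n\mid (e^i_i)_{i\in I}\in S\}.$$

We check that $T'$ locally admits $\MM$ and~$\Mal$. It suffices to consider subsets $D=\prod_{i\in I}D_i$ of~$E$, with each $D_i$ finite. For all sufficiently large~$t$, the inclusions $D_i\to E_i$ lift to functions $\lambda_i\colon D_i\to P^{(t)}_i$ which together send the finite set $S\cap D$ into~$P^{(t)}$. An $r$-ary operation used at stage $t$ then gives functions
$$D_i^r\xrightarrow{\ \lambda_i^r\ }(P^{(t)}_i)^r\longrightarrow P^{(t+1)}_i\longrightarrow E_i.$$
Their product $D^r\to E$ sends $(S\cap D)^r$ into~$S$, and hence preserves~$T'$. Moreover, $h^{(t)}_i\lambda_i$ followed by $P^{(t+1)}_i\to E_i$ is the inclusion of~$D_i$. So an odd $t$ yields a local Mal'tsev operation on~$D$, and an even $t$ yields operations for the anchored symbols which satisfy their identities. Interpret all non-anchored symbols as constant functions with one and the same value $e\in S$. They satisfy the remaining identities, and they preserve $T'$ because $(e,\dots,e)\in T'$.

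It remains to see that $T'$ is not $N$-closed. Fix $j_0\in J$. For a variable $x$ and $i\in I$, let $g_i(x)\in E_i$ be the image of $f(x)\in P_i^{(0)}$ if $x=x_{ij}$ for some $j\in J$, and the image of $f(x_{ij_0})$ otherwise. This defines an interpretation $g$ of the variables in~$E$. The left columns indexed by $J$ are sent into~$T'$. If $j\notin J$ and $i\in I$, then $x_{ij}$ does not occur in the $i$-th row at a position of~$J$, since $J$ is a union of $\sim_i$-classes. Hence $g_i(x_{ij})=g_i(x_{ij_0})$ for all $i\in I$, and the $j$-th column is sent into $T'$ as well. The right column is not, because $(g_i(y_i))_{i\in I}=y^\infty\notin S$.
\end{proof}

The theorem applies to each collection of regular categories which contains the varieties, such as the Barr-exact categories or the regular essentially algebraic ones. In all these contexts, implication thus defines the same preorder on simple matrices. Here is an application of condition~(c).

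\begin{corollary}\label{corollary NU}
Let $N$ be a simple matrix which is neither trivial nor anti-trivial, and let $r\geqslant 3$. A regular category with $\NU_r$-closed relations has $N$-closed relations if and only if it has $\Cub_{c(N)}$-closed relations.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{theorem HJ}. For the other, a Mal'tsev variety with a near unanimity term is congruence distributive~\cite{Mitschke}, hence arithmetical. It therefore satisfies every non-trivial simple matrix condition~\cite{HJatom}. So condition (c) of Theorem~\ref{theorem main} holds for $\MM=\{\NU_r,\Cub_{c(N)}\}$.
\end{proof}

\begin{remark}
In particular, $\{\Mal,\NU_4\}\Rightarrow_{\reg}\Maj$. Since the opposite is asserted in the concluding remarks of the preprint~\cite{HoefChar}, we verify this instance directly from Proposition~\ref{proposition local}. Let $R\subseteq A^3$ locally admit $\Mal$ and $\NU_4$ and contain $(b,a,a)$, $(a,b,a)$ and $(a,a,b)$. A local Mal'tsev operation sends these to a tuple $(b,c,b)\in R$. The condition
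$$(z_1,z_2,w),\ (u,a,z_3),\ (b,v,z_4),\ (u,v,w)\in R$$
holds when $(z_1,z_2,z_3,z_4;u,v,w)$ is any of
$$(b,a,a,a;b,a,a),\quad(a,b,a,a;b,a,a),\quad(a,a,b,a;a,a,b),\quad(a,a,a,b;b,c,b).$$
By a local near unanimity operation, it holds for some $(a,a,a,a;u,v,w)$. Local Mal'tsev operations now give $(b,v,w)\in R$ from $(b,a,a),(u,a,a),(u,v,w)$, then $(b,a,w)\in R$ from $(b,a,a),(b,v,a),(b,v,w)$, and finally $(a,a,a)\in R$ from $(a,a,w),(b,a,w),(b,a,a)$.
\end{remark}

\subsection*{Optimality}

We first show that $N$ cannot be arbitrary in Theorem~\ref{theorem main}. Duals of categories of relations were used as examples of majority categories in~\cite{HoefMaj}, and the fact that near unanimity terms force loops is due to Ol\v{s}\'ak~\cite{Olsak}. The proof below combines these two ideas.

\begin{theorem}\label{theorem sharp reg}
For a simple extended matrix~$M$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
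\item For every extended matrix~$N$, if $M\Rightarrow_{\alg}N$ then $M\Rightarrow_{\reg}N$.
\item $M$ is anti-trivial or $M\Rightarrow_{\alg}\Mal$.
\end{enumerate}
For instance, $\Maj\Rightarrow_{\alg}\Lp_4$ but $\Maj\nRightarrow_{\reg}\Lp_4$.
\end{theorem}

\begin{proof}
If $M$ is anti-trivial and $M\Rightarrow_{\alg}N$, then $\Set$ has $N$-closed relations, and so has every regular category by Proposition~\ref{proposition local}. Together with Theorem~\ref{theorem Maltsev}, this shows that (b) implies~(a). Suppose now that (b) fails, and display $M$ as in~(\ref{equ simple}). By Theorem~\ref{theorem HJ}, any two rows have a common column; in particular $m\geqslant 1$. We show that $N=\Lp_{m+1}$ violates~(a).

Consider a variety with a term $p$ satisfying the identities of~$M$. Let $R$ be a binary homomorphic relation containing $(a_s,a_t)$ for all distinct $s,t\in[m+1]$, and put $w=p(a_1,\dots,a_m)$. Given $j\in[m]$, there is a row $i$ with $x_{ij}\neq y_i$, as $M$ is not anti-trivial. Let $f$ send $y_i$ to $a_j$ and the other variables to~$a_{m+1}$. Then $(a_t,f(x_{it}))\in R$ for all $t\in[m]$, and applying $p$ gives $(w,a_j)\in R$. Applying $p$ to these $m$ pairs gives $(w,w)\in R$, since $p(w,\dots,w)=w$. Hence $M\Rightarrow_{\alg}\Lp_{m+1}$.

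By a graph we mean a set with a symmetric binary relation. Let $\GG$ be the full subcategory of graphs formed by the loopless graphs and the terminal graph~$\mathbf{1}$, a single vertex with a loop. It is reflective, a graph with a loop being reflected to~$\mathbf{1}$, so it is complete and cocomplete. Up to isomorphism, its regular monomorphisms are the identity of $\mathbf{1}$ and the inclusions of induced subgraphs $B'\subseteq B$ of loopless graphs. Indeed, all equalizers are of this form, and such an inclusion is the equalizer of its cokernel pair, which is loopless. The pushout of $B'\subseteq B$ along a morphism $B'\to C$ is the identity of $\mathbf{1}$ if $C=\mathbf{1}$. Otherwise it is the inclusion of $C$ as an induced subgraph of a loopless graph with vertex set $C\sqcup(B\setminus B')$. Therefore $\GG^{\op}$ is regular.

An $n$-ary relation on $A$ in $\GG^{\op}$ is an epimorphism $e\colon nA\to R$ of $\GG$ from the coproduct of $n$ copies of~$A$. An interpretation of the variables in $\GG(A,B)$ turns the left columns of $M$ into morphisms $c_1,\dots,c_m\colon nA\to B$ and the right column into a morphism~$c$. Suppose that each $c_j$ factors through~$e$; we must show that $c$ does. This is clear if $B=\mathbf{1}$. Otherwise $R$ and $A$ are loopless, $nA$ is a disjoint union, and $e$ is surjective on vertices, since it factors through no proper regular subobject. A morphism out of $nA$ then factors through $e$ exactly when it identifies any two vertices identified by~$e$, and joins by an edge the images of any two vertices whose images under $e$ are joined by an edge. Since any two rows have a common column, $c$ agrees on any two vertices with some~$c_j$. So $c$ factors through~$e$, and $\GG^{\op}$ has $M$-closed relations.

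Finally, let $K_s$ be the loopless complete graph on $s$ vertices, and consider the binary relation on $K_1$ given by the bijection $K_1+K_1\to K_2$. For $\Lp_{m+1}$, the objects $L$ and $Q$ are computed as pushouts in~$\GG$, which gives $L=K_{m+1}$ and $Q=\mathbf{1}$. The morphism required to be a regular epimorphism in $\GG^{\op}$ is thus $K_{m+1}\to\mathbf{1}$, and this is not a regular monomorphism of~$\GG$. Hence $M\nRightarrow_{\reg}\Lp_{m+1}$.
\end{proof}

We conclude by showing that, in the finitely complete context, the cube conditions are indeed exceptional.

\begin{theorem}\label{theorem sharp lex}
For a simple extended matrix $N$ which is neither trivial nor anti-trivial, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item For every simple extended matrix~$M$, if $M\Rightarrow_{\alg}N$ then $M\Rightarrow_{\lex}N$.
\item $N$ and $\Cub_{c(N)}$ define the same finitely complete categories.
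\end{enumerate}
\end{theorem}

\begin{proof}
That (b) implies (a) is Theorem~\ref{theorem HJ}. Assume~(a), let $n$ be the number of rows of~$N$, and put $\MM=\{\Cub_{c(N)},\NU_{n+2}\}$. Both matrices are non-trivial, as their conditions hold for Boolean algebras. Corollary~\ref{corollary NU} gives $\MM\Rightarrow_{\alg}N$. By (a) and Theorem~\ref{theorem HJJ}\ref{HJJ conjunction}, we get $\MM\Rightarrow_{\lex}N$. Any $n$ rows of $\NU_{n+2}$ have a common column, so this matrix never contributes a new column in Theorem~\ref{theorem HJJ}\ref{HJJ algorithm}. Hence $\Cub_{c(N)}\Rightarrow_{\lex}N$. The converse implication holds by Theorem~\ref{theorem HJ}.
\end{proof}

\end{document}
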